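\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage{microtype}

\title{Koszul modules of quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ev}{ev}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
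\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bU}{\overline{U}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
We attach a Koszul module to every commutative quadratic algebra, and
compute it in all degrees over any base ring.  This determines the
Koszul module of the configuration space of an elliptic curve, settling
a conjecture of Suciu.  It also shows that every projective scheme is a
resonance scheme up to a factor of $\PP^1$, and that the Hilbert
function of a Koszul module can differ from its Hilbert polynomial in
doubly exponential degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group.  Its \dfn{Chen groups} are the
lower central series quotients
\[
\Ch_d(G)=\gamma_d(G/G'')/\gamma_{d+1}(G/G'')
\]
of its largest metabelian quotient, and their ranks $\theta_d(G)$ are
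its \dfn{Chen ranks}.  If $F$ is free on two generators, with
abelianization $L$, then a calculation going back to Chen \cite{Che51}
gives
\[
\Ch_d(F)\cong \Lambda^2L\otimes \Sym^{d-2}L,\qquad \theta_d(F)=d-1
\qquad (d\geq2).
\]

We can think of $F$ as the fundamental group of a punctured complex
elliptic curve $E\smallsetminus0$.  The same formulas then hold for the
space $\Conf(E,2)\cong E\times(E\smallsetminus 0)$ of ordered pairs of
distinct points of $E$.  For this space the Chen groups can be computed
from the cohomology ring, as the graded pieces of its \emph{Koszul
module}.  For $\Conf(E,n)$ with $n\geq3$ this fails: the Koszul module is
much larger than the Chen groups.  Its structure is the subject of a
conjecture of Suciu \cite[Conj.\ 22.11]{Suc26}.

In this paper we compute that module.  We do so by showing that Chen's
formula admits coefficients in an arbitrary commutative quadratic
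algebra $A$: there is a Koszul module whose graded pieces are
$\Lambda^2L\otimes\Sym^{d-2}L\otimes A_d$.  Configuration spaces
correspond to polynomial rings.  Other choices of $A$ show that the
linear degree bounds known for special classes of Koszul modules are
very far from holding in general; see \S\ref{subsec:applications}.

\subsection{Koszul modules}
\label{subsec:koszul}

Let $k$ be a commutative ring, $V$ a finitely generated free $k$-module,
and $K\subseteq\Lambda^2V$ a submodule.  Put $S=\Sym V$, and write
$[a,b]$ for the class of $a\wedge b$ in $\Lambda^2V/K$.  The \dfn{Koszul
module} $W(V,K)$ \cite{PS15} is the quotient of
$S\otimes(\Lambda^2V/K)$ by the $S$-submodule generated by the
\dfn{Jacobi elements}
\[
a[b,c]-b[a,c]+c[a,b],\qquad a,b,c\in V.
\]
We grade it so that $W_0(V,K)=\Lambda^2V/K$.  It is functorial in the
surjection $\Lambda^2V\ra\Lambda^2V/K$, for maps induced by linear maps
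of $V$, and it commutes with base change of this surjection.

When $k$ is a field, the \dfn{resonance scheme} of $(V,K)$ is the
scheme-theoretic support of the sheaf on $\Proj S$ associated to
$W(V,K)$.

Let $Y$ be a connected space with the homotopy type of a finite complex.
Put $V=H_1(Y;\Z)/\text{torsion}$, and let $Y\ra T$ be a map to a torus
which identifies $V$ with $H_1(T)$.  Let $K$ be the image of
$H_2(Y)\ra H_2(T)=\Lambda^2V$.  We write $W(Y)=W(V,K)$ and
$W(Y;k)=W(Y)\otimes k$.  If $k$ is a field of characteristic $0$, then
$K\otimes k$ is the annihilator of the kernel of the cup product
$\Lambda^2H^1(Y;k)\ra H^2(Y;k)$.  In this case $W(Y;k)$ is the first
Koszul module of the cohomology ring, written
$\mathfrak{B}_1(H^*(Y;k))$ in \cite{Suc26}.

\subsection{The Koszul module of a quadratic algebra}

By a \dfn{quadratic algebra} we mean a commutative graded $k$-algebra
$A=\Sym U/(R)$, where $U=A_1$ is finitely generated and free, and $R$ is
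a submodule of $\Sym^2U$.

Fix a free $k$-module $L$ of rank $2$, and put $V=L\otimes U$.  There is
a surjection
\[
\mu\colon \Lambda^2V\ra \Lambda^2L\otimes A_2,\qquad
(h\otimes u)\wedge(h'\otimes u')\mapsto (h\wedge h')\otimes uu'.
\]
It is well defined because, for a basis $x,y$ of $L$ and
$v=x\otimes u+y\otimes u'$, the bilinear map given by this formula sends
$(v,v)$ to $(x\wedge y)\otimes(uu'-u'u)=0$.  We set
\[
K_A=\Ker\mu,\qquad W(A)=W(V,K_A).
\]

We will compare $W(A)$ with the graded $S$-module $M(A)$ given by
\[
M_q(A)=\Lambda^2L\otimes\Sym^qL\otimes A_{q+2}\quad(q\geq0),\qquad
(h\otimes u)\cdot(\omega\otimes f\otimes a)=\omega\otimes hf\otimes ua.
\]

\subsection{Configuration spaces}

Let $E$ be a complex elliptic curve, and let $\Gamma$ be a simple graph
on the vertices $1,\dots,n$, where $n\geq2$.  The associated
\dfn{partial configuration space} is
\[
X_\Gamma=\{\,z\in E^n\mid \text{$z_i\neq z_j$ for every edge $ij$ of
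$\Gamma$}\,\}.
\]
The complete graph gives $\Conf(E,n)$.  When discussing these spaces we
take $L=H_1(E;\Z)$.

Let $U$ be the free abelian group on $u_1,\dots,u_n$, so that
$H_1(E^n)=L\otimes U$.  Put $s=u_1+\cdots+u_n$ and $\bU=U/\Z s$, and
define
\[
A_\Gamma=\Z[u_1,\dots,u_n]\big/\bigl(s,\ u_iu_j \text{ for $i\neq j$
not adjacent in $\Gamma$}\bigr).
\]
This is a quadratic algebra over $\Z$ whose degree $1$ part is $\bU$.
We write $c_j$ for the number of complete subgraphs of $\Gamma$ with $j$
vertices.

\subsection{Main theorem}

\begin{thm}\label{main-thm}
With the above notation, the following hold.
\begin{enumerate}
\item For every quadratic algebra $A$ over a commutative ring, there is
  an isomorphism of graded $S$-modules $W(A)\cong M(A)$, natural in $L$
  and $A$.
\item For every graph $\Gamma$, the map
  $H_1(X_\Gamma)\ra L\otimes\bU$ induces an isomorphism
  $W(X_\Gamma)\cong W(A_\Gamma)$.  The group $W_q(X_\Gamma)$ is free
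  abelian of rank
  \[
  (q+1)\sum_{j\geq2}c_j\binom{q}{j-2}.
  \]
\item For every field $k$, $n\geq2$ and $q\geq0$, there is an
  isomorphism of representations of $GL(L_k)\times GL(\bU_k)$
  \[
  W_q(\Conf(E,n);k)\cong
  \Lambda^2L_k\otimes\Sym^qL_k\otimes\Sym^{q+2}\bU_k,
  \]
  where the subscript denotes extension of scalars.  The Hilbert series
  is
  \[
  \sum_{q\geq0}\dim W_q(\Conf(E,n);k)\,t^q
  =\frac{(1-t)^n-1+nt}{t^2(1-t)^n}.
  \]
\item For every $r\geq2$ there is a pair $(V,K)$ over $\Q$ with
  $\dim V<44r$, such that the Hilbert function and the Hilbert
  polynomial of $W(V,K)$ disagree in some degree
  $q\geq 2^{2^{r-1}}-4$.  In particular, the Castelnuovo--Mumford
  regularity of $W(V,K)$ is at least $2^{2^{r-1}}-4$.
\end{enumerate}
\end{thm}

Conjecture 22.11 of \cite{Suc26} concerns the isomorphism type of the
representation in (3), and so is settled by that statement.  (The spaces
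called $W$ and $U_0$ there are the duals of our $L_k$ and $\bU_k$, and
the Hilbert series in (3) is $P_n(t)/(1-t)^n$ for the polynomial $P_n$
appearing there.)  Statement (2) extends the answer to all graphs and to
integer coefficients.

\subsection{Proofs of (3) and (4)}

The last two statements come from making particular choices of $A$.

\begin{proof}[Proof of (3) using (1) and (2)]
For the complete graph we have $A_\Gamma=\Sym\bU$, so by (2) and base
change $W(\Conf(E,n);k)\cong W(\Sym\bU_k)$.  The group
$GL(L_k)\times GL(\bU_k)$ acts on this module by functoriality, and the
isomorphism of (1) is equivariant because it is natural.

Let $g(t)=\sum g_dt^d=(1-t)^{1-n}$ be the Hilbert series of $\Sym\bU_k$.
Multiplying the Hilbert series of the Koszul module by $t^2$ gives
\[
\sum_{d\geq2}(d-1)g_dt^d=tg'(t)-g(t)+1
=\frac{(1-t)^n-1+nt}{(1-t)^n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (4) using (1)]
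Write $h_N$ and $p_N$ for the Hilbert function and Hilbert polynomial of
a graded module $N$.  In \eqref{prop:late} we deduce from a theorem of
Koh that there is a quadratic $\Q$-algebra $B$ with $\dim B_1<22r$, and
an integer $d\geq2^{2^{r-1}}-2\geq2$, such that $h_B(d)\neq p_B(d)$.
Take $V=L\otimes B_1$ and $K=K_B$.  By (1),
\[
h_{W(B)}(q)=(q+1)h_B(q+2),\qquad p_{W(B)}(q)=(q+1)p_B(q+2)
\]
for $q\geq0$, and these differ at $q=d-2$.  The claim about regularity
follows, since $h_N(q)=p_N(q)$ whenever $q>\reg N$.
\end{proof}

\subsection{The proof of (1) and (2)}

Both arguments are elementary.  In \S\ref{sec:algebras} we prove (1).
There is an evident map $W(A)\ra M(A)$ \eqref{prop:phi}, and the Jacobi
relations supply enough symmetry to write down its inverse
\eqref{lemma:symmetry}.  In \S\ref{sec:conf} we prove (2), by computing
the first two homology groups of the pair $(E^n,X_\Gamma)$
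\eqref{prop:homology} and the graded pieces of a face ring modulo a
linear form \eqref{lemma:face-ring}.  In \S\ref{sec:realization} we
realize the modules $W(A)$ by groups and by algebraic varieties.

\subsection{Applications to resonance and Chen ranks}
\label{subsec:applications}

Papadima and Suciu \cite{PS04} showed that the Chen ranks of a
$1$-formal group are the dimensions of the graded pieces of its Koszul
module.  Much later work has sought to recover these dimensions from
resonance.  Suppose that $k$ is a field of characteristic $0$, and that
$\dim V=N\geq3$.  If the resonance scheme is empty, then $W_q(V,K)=0$
for $q\geq N-3$, by a theorem of Aprodu, Farkas, Papadima, Raicu and
Weyman \cite{AFPRW19}, \cite{AFPRW22}.  If it is a reduced disjoint union
of isotropic linear subspaces, then there is a formula for
$\dim W_q(V,K)$ for large $q$ \cite{CS15}, \cite{AFRS24}, and an
effective version of this formula is given in \cite{AFRS25}.

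Statement (4) shows that effective results of this kind need some
hypothesis on $K$.  For example, there is a Koszul module with $N<220$
whose Hilbert function differs from its Hilbert polynomial in a degree
$q\geq65532$.  The general upper bounds for the regularity of a module in
terms of a presentation are doubly exponential in the number of
variables \cite{CFN08}, and (4) says that they remain so for Koszul
modules.  The same behaviour occurs for the Chen ranks of groups whose
relators are products of commutators of generators \eqref{cor:groups}.
We do not claim that these groups are $1$-formal, and we do not know how
late the Chen ranks of a $1$-formal group can become polynomial.

The resonance variety of a $1$-formal space is a union of linear
subspaces, by Dimca, Papadima and Suciu \cite{DPS09}.  They also found
the resonance variety of $\Conf(E,n)$ as a set; it is a rational normal
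scroll, which is not linear if $n\geq3$.  (The failure of $1$-formality
here goes back to Bezrukavnikov \cite{Bez94}.)  We show that without
formality there is essentially no restriction: for every projective
scheme $Z$ over $\Q$, the product $\PP^1\times Z$ is the resonance scheme
of a smooth quasi-projective variety \eqref{cor:universality}.

The spaces $X_\Gamma$ were studied by Berceanu, M\u{a}cinic, Papadima
and Popescu \cite{BMPP17}, who proved that $X_\Gamma$ is $1$-formal if
and only if $\Gamma$ has no triangles.  Statement (2) measures the
failure of formality in each degree.  The term $j=2$ of the sum is the
Chen rank of $\pi_1X_\Gamma$ \eqref{prop:chen-conf}, and the terms
$j\geq3$ are the excess.

\section{The proof of the theorem for quadratic algebras}
\label{sec:algebras}

In this section $A=\Sym U/(R)$ is a quadratic algebra over a commutative
ring $k$.

\subsection{The comparison map}

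By definition, $\mu$ identifies $W_0(A)$ with $M_0(A)$.

\begin{prop}\label{prop:phi}
This identification extends uniquely to an $S$-linear map
$\phi\colon W(A)\ra M(A)$, which is natural in $L$ and $A$.
\end{prop}
\begin{proof}
Uniqueness and naturality hold because $W(A)$ is generated in degree
$0$.  For existence, we must show that $S\otimes W_0(A)\ra M(A)$ kills
the Jacobi elements.  These are trilinear, so we may take their
arguments to be $h_i\otimes v_i$ for $i=1,2,3$.  The image is then
\[
\bigl((h_2\wedge h_3)\otimes h_1-(h_1\wedge h_3)\otimes h_2
+(h_1\wedge h_2)\otimes h_3\bigr)\otimes v_1v_2v_3.
\]
The first factor is an alternating trilinear function of $h_1,h_2,h_3$,
and so vanishes because $\Lambda^3L=0$.
\end{proof}

\subsection{Relations in $W(A)$}
\label{subsec:relations}

Choose a basis $x,y$ of $L$, and for $u\in U$ write $x_u=x\otimes u$ and
$y_u=y\otimes u$.  Let $\tau\colon A_2\ra W_0(A)$ be the isomorphism
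with $\phi(\tau(a))=(x\wedge y)\otimes a$.  From the definition of $\mu$
we have
\[
[x_u,x_v]=0,\qquad [y_u,y_v]=0,\qquad [x_u,y_v]=\tau(uv).
\]
The Jacobi elements for the triples $(x_u,x_v,y_w)$ and $(x_w,y_u,y_v)$
therefore give the relations
\begin{equation}\label{eq:exchange}
x_u\,\tau(vw)=x_v\,\tau(uw),\qquad y_u\,\tau(vw)=y_v\,\tau(uw)
\end{equation}
in $W_1(A)$, for all $u,v,w\in U$.

\begin{lemma}\label{lemma:symmetry}
For $0\leq i\leq q$ there is a $k$-linear map
$\psi_{q,i}\colon A_{q+2}\ra W_q(A)$ such that
\[
\psi_{q,i}(v_1\cdots v_{q+2})=
x_{v_1}\cdots x_{v_i}\,y_{v_{i+1}}\cdots y_{v_q}\,\tau(v_{q+1}v_{q+2})
\]
for all $v_1,\dots,v_{q+2}\in U$.
\end{lemma}
\begin{proof}
The right-hand side is a multilinear function of $v_1,\dots,v_{q+2}$.
It is unchanged when $v_{q+1}$ and $v_{q+2}$ are exchanged.  By
\eqref{eq:exchange} and the commutativity of $S$, it is also unchanged
when $v_{q+1}$ is exchanged with any $v_l$ for $l\leq q$.  The
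transpositions which move $q+1$ generate the symmetric group, so we
obtain a linear map $\Sym^{q+2}U\ra W_q(A)$.

For $\rho\in\Sym^2U$ with image $\bar\rho\in A_2$, this map sends
$v_1\cdots v_q\rho$ to
$x_{v_1}\cdots x_{v_i}y_{v_{i+1}}\cdots y_{v_q}\tau(\bar\rho)$.  Hence
it kills $\Sym^qU\cdot R$, and factors through $A_{q+2}$.
\end{proof}

\begin{proof}[Proof of (1) of \eqref{main-thm}]
Define $\psi\colon M_q(A)\ra W_q(A)$ by
\[
\psi\bigl((x\wedge y)\otimes x^iy^{q-i}\otimes a\bigr)=\psi_{q,i}(a).
\]
Taking $a$ to be a product of elements of $U$, we see that $\phi\psi$ is
the identity.  On the other hand $W_q(A)=S_q\cdot W_0(A)$ is spanned by
the elements displayed in \eqref{lemma:symmetry}, so $\psi$ is
surjective.  Thus $\psi$ is bijective, with inverse $\phi$.
\end{proof}

\begin{rem}
Suppose that $R=0$ and that $k$ is a field of characteristic $0$.  Then
the spaces $M_q(A)$ are obtained from the terms of the Eagon--Northcott
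resolution of the ideal of $2\times2$ minors in $\Sym(L\otimes U)$
\cite{EN62}, by replacing the exterior powers of $U$ with symmetric
powers.  This case of the theorem can be viewed as an exterior analogue
of their calculation.
\end{rem}

\subsection{The resonance scheme}

Now let $k$ be a field, and identify $\Proj\Sym L$ with $\PP^1$.

\begin{prop}\label{prop:resonance}
The resonance scheme of $(V,K_A)$ is $\PP^1\times\Proj A$, in its Segre
embedding.  The sheaf associated to $W(A)$ is isomorphic to the line
bundle $\cO(0,2)$ on this scheme.
\end{prop}
\begin{proof}
The action of $S$ on $M(A)$ factors through its quotient
$C=\bigoplus_q\Sym^qL\otimes A_q$, and $\Proj C$ is the Segre product
$\PP^1\times\Proj A$.  It is covered by the affine opens on which an
element $h\otimes u$ is invertible.  The function ring of such an open,
and the sections over it of the sheaf associated to $M(A)$, are
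respectively
\[
(\Sym L)[h^{-1}]_0\otimes A[u^{-1}]_0
\qquad\text{and}\qquad
\Lambda^2L\otimes(\Sym L)[h^{-1}]_0\otimes A[u^{-1}]_2.
\]
These are the sections of $\Lambda^2L\otimes\cO(0,2)$, and they form a
free module on the generator $(x\wedge y)\otimes1\otimes u^2$.
\end{proof}

As this sheaf is locally cyclic, we get the same resonance scheme if we
define it by the zeroth Fitting ideal instead of the annihilator.

\section{The proof of the theorem for configuration spaces}
\label{sec:conf}

In this section $U$ is free abelian on $u_1,\dots,u_n$, and
$V=L\otimes U=H_1(E^n)$.  Homology has integer coefficients, and we use
the orientation of $E$ to identify $\Lambda^2L=H_2(E)$ with $\Z$ when
convenient.

\subsection{Homology in low degrees}
\label{subsec:low-degrees}

For an edge $ij$ of $\Gamma$ with $i<j$, let $\delta_{ij}\colon E^n\ra E$
be the map $z\mapsto z_i-z_j$.  On $H_1$ it induces
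$1\otimes\alpha_{ij}$, where $\alpha_{ij}\colon U\ra\Z$ sends $u_i$ to
$1$, $u_j$ to $-1$, and the other basis elements to $0$.  Evaluating
polynomials in $u_1,\dots,u_n$ at the points $\alpha_{ij}$ gives maps
\[
\ev\colon \Sym^dU\ra\Z^{c_2}.
\]
For $d\geq2$ these are surjective.  Indeed, if $ij$ is an edge with
$i<j$, then $u_i^{d-1}u_j$ takes the value $-1$ at $\alpha_{ij}$, and
vanishes at the points attached to the other edges.

The elements $u_iu_j$ for $i<j$, together with the elements $su_i$, form
a basis of $\Sym^2U$.  Since $s$ vanishes at each $\alpha_{ij}$, the
kernel $R$ of $\ev$ on $\Sym^2U$ is spanned by the $su_i$, and by the
$u_iu_j$ with $i\neq j$ not adjacent.  Put $A'=\Sym U/(R)$.

\begin{prop}\label{prop:homology}
The inclusion $X_\Gamma\subseteq E^n$ induces an isomorphism on $H_1$,
and the image of $H_2(X_\Gamma)$ in $H_2(E^n)=\Lambda^2V$ is $K_{A'}$.
Thus $W(X_\Gamma)=W(A')$.
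\end{prop}
\begin{proof}
The complement $D$ of $X_\Gamma$ is the union of the subtori
$D_{ij}=\delta_{ij}^{-1}(0)$, one for each edge.  They have real
dimension $2n-2$, and any two of them meet in real dimension $2n-4$.
Hence $H^{2n-1}(D)=0$, and by Mayer--Vietoris
$H^{2n-2}(D)=\bigoplus H^{2n-2}(D_{ij})=\Z^{c_2}$.  By duality we have
$H_l(E^n,X_\Gamma)\cong H^{2n-l}(D)$, so there is an exact sequence
\[
H_2(X_\Gamma)\ra \Lambda^2V\xra{\iota}\Z^{c_2}\ra H_1(X_\Gamma)\ra V\ra0.
\]

The components of $\iota$ are the intersection numbers with the
$D_{ij}$.  As $\delta_{ij}$ is a submersion, the intersection number with
$D_{ij}$ is the map $H_2(E^n)\ra H_2(E)$ induced by $\delta_{ij}$, namely
\[
(h\otimes u)\wedge(h'\otimes u')\mapsto
\alpha_{ij}(u)\,\alpha_{ij}(u')\;h\wedge h'.
\]
So $\iota$ is the composite of $\mu\colon\Lambda^2V\ra\Lambda^2L\otimes
A'_2$ with the isomorphism $A'_2\cong\Z^{c_2}$ induced by $\ev$.  It is
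therefore surjective, with kernel $K_{A'}$.
\end{proof}

\subsection{Face rings}

Let $\Sigma$ be a simplicial complex with vertices $1,\dots,n$.  Its
\dfn{face ring} $\Z[\Sigma]$ is the quotient of $\Z[u_1,\dots,u_n]$ by
the monomials whose support is not a face.  If the faces of $\Sigma$ are
the complete subgraphs of $\Gamma$, then $A_\Gamma=\Z[\Sigma]/(s)$.  The
following count is standard.

\begin{lemma}\label{lemma:face-ring}
Suppose that $\Sigma$ has $f_j$ faces with $j$ vertices.  For $d\geq2$,
the degree $d$ part of $\Z[\Sigma]/(s)$ is free abelian of rank
$\sum_{j\geq2}f_j\binom{d-2}{j-2}$.
\end{lemma}
\begin{proof}
For $d\geq1$, the group $\Z[\Sigma]_d$ is free on the monomials of degree
$d$ supported on faces, and there are
$\sum_{j\geq1}f_j\binom{d-1}{j-1}$ of these.

For any field $k$, the ring $k[\Sigma]$ embeds in the product of the
polynomial rings on the maximal faces, and $s$ is nonzero in each factor.
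So multiplication by $s$ from $\Z[\Sigma]_{d-1}$ to $\Z[\Sigma]_d$ is
injective after tensoring with any field.  It is therefore injective
with free cokernel, and the rank of the cokernel is given by Pascal's
rule.
\end{proof}

\begin{proof}[Proof of (2) of \eqref{main-thm}]
We have $A_\Gamma=A'/(s)$.  Since $su_i=0$ in $A'$ for all $i$, the
projection $A'\ra A_\Gamma$ is an isomorphism in degrees $\geq2$, and so
$M(A')\ra M(A_\Gamma)$ is bijective.  By the naturality in (1), so is
$W(A')\ra W(A_\Gamma)$.  The first claim now follows from
\eqref{prop:homology}, and the second from (1) and
\eqref{lemma:face-ring}.
\end{proof}

\subsection{The complete graph}

For $\Conf(E,n)$ we can also read off the annihilator and the shape of
the minimal resolution.

\begin{cor}
Let $k$ be a field, and $W=W(\Conf(E,n);k)$.  The annihilator of $W$ is
the prime ideal of the Segre variety $\PP^1\times\PP^{n-2}$, and $W$ has
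a linear free resolution.
\end{cor}
\begin{proof}
By (1) and (2) of \eqref{main-thm}, $W$ is a nonzero torsion-free module
over the domain $\bigoplus_q\Sym^qL_k\otimes\Sym^q\bU_k$, which is a
quotient of $\Sym V_k$.  This gives the first claim.

Furthermore $W\cong\bigoplus_{q\in\Z}H^0(\cO(q,q+2))$, and $W$ is
generated in degree $0$.  For the second claim it is thus enough to show
that $\cO(0,2)$ is $0$-regular, i.e., that $H^i(\cO(-i,2-i))=0$ for
$i\geq1$.  By the K\"unneth formula this group is
\[
H^1(\PP^1,\cO(-i))\otimes H^{i-1}(\PP^{n-2},\cO(2-i)).
\]
The first factor vanishes if $i=1$.  For $i\geq2$, the second could be
nonzero only if $i=n-1$ and $2-i\leq-(n-1)$, which is impossible.
\end{proof}

\section{Groups, varieties, and their Koszul modules}
\label{sec:realization}

\subsection{Groups with prescribed Chen groups}

Let $V$ be free abelian on $e_1,\dots,e_N$, and let $K$ be a subgroup of
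$\Lambda^2V$.  Choose finitely many generators of $K$.  Let $G_K$ be the
group with generators $g_1,\dots,g_N$, and with one relator
\[
\prod_{i<j}(g_ig_jg_i^{-1}g_j^{-1})^{\kappa_{ij}}
\]
for each chosen generator $\kappa=\sum_{i<j}\kappa_{ij}\,e_i\wedge e_j$;
the factors may be taken in any order.

The next proposition is a standard application of Fox calculus.  The
change of variables in its proof is the one used for right-angled Artin
groups in \cite{PS06}.

\begin{prop}\label{prop:groups}
We have $\Ch_{q+2}(G_K)\cong W_q(V,K)$ for all $q\geq0$.
\end{prop}
\begin{proof}
Write $G=G_K$ and $W=W(V,K)$.  The abelianization of $G$ is $V$.  We
identify its group ring $\widetilde S=\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$
with a localization of $S=\Sym V$, by setting $t_i=1+e_i$.  The
augmentation ideal $I$ is then generated by the $e_i$.

The group $G'/G''$ is the first homology of the maximal abelian cover of
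the presentation complex.  The boundary map on $1$-chains of this cover
is the Koszul differential
$\partial_1\colon\widetilde S\otimes V\ra\widetilde S$.  The commutator
$g_ig_jg_i^{-1}g_j^{-1}$ lifts to the $1$-cycle
\[
(t_i-1)\otimes e_j-(t_j-1)\otimes e_i=\partial_2(e_i\wedge e_j).
\]
Since each commutator lifts to a closed loop, the relator attached to
$\kappa$ lifts to $\partial_2(\kappa)$.  The Koszul complex
$\widetilde S\otimes\Lambda^\bullet V$ is exact in positive degrees, and
the image of $\partial_3$ is generated by the Jacobi elements.  Thus
\[
G'/G''=\Ker\partial_1/\partial_2(\widetilde S\cdot K)
\cong\widetilde S\otimes_SW.
\]

Now $\gamma_{q+2}(G/G'')=I^q\cdot(G'/G'')$ \cite{Mas80}, because taking
the commutator with $g$ acts on $G'/G''$ as multiplication by $g-1$.  As
$W$ is generated in degree $0$, this submodule is
$\widetilde S\otimes_SW_{\geq q}$.  Each $t_i$ acts as the identity on
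$W_{\geq q}/W_{\geq q+1}=W_q$, so this quotient is unchanged by the
localization.
\end{proof}

\begin{cor}\label{cor:groups}
Among finitely presented groups whose relators are products of
commutators of generators, the following exist.
\begin{enumerate}
\item For each quadratic algebra $A$ over $\Z$ with $A_1$ of rank $m$, a
  group $G$ on $2m$ generators with
  $\Ch_d(G)\cong A_d^{\oplus(d-1)}$ for all $d\geq2$.
\item For each $r\geq2$, a group $G$ on fewer than $44r$ generators such
  that, for some $d\geq2^{2^{r-1}}-2$, the Chen rank $\theta_d(G)$ is not
  given by the polynomial which gives it for large $d$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply \eqref{prop:groups} to $K_A$, and use (1) of
\eqref{main-thm}.  For (2), take the pair $(V,K)$ in (4) of
\eqref{main-thm}, choose a lattice $V_\Z\subset V$, and apply
\eqref{prop:groups} to $K\cap\Lambda^2V_\Z$.
\end{proof}

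\begin{exam}
Let $A=\Z[u_1,\dots,u_m]/(u_1^2,\dots,u_{m-1}^2)$.  Over $\Q$ the scheme
$\Proj A$ is a single point of length $2^{m-1}$.  By
\eqref{prop:resonance} the underlying set of the resonance scheme is one
line, as it is for a free group of rank $2$.  But the Chen ranks of the
corresponding group are $2^{m-1}(d-1)$ for $d\geq\max(2,m-1)$.
\end{exam}

\subsection{Chen groups of configuration spaces}

Let $Y$ be a space as in \S\ref{subsec:koszul} with $H_1(Y)$
torsion-free, and let $G=\pi_1Y$.  The group commutator makes
$\Ch_*(G)$ a graded Lie ring generated by $\Ch_1(G)=V$, in which
$\Ch_{\geq2}(G)$ is an abelian ideal.  This ideal is thus an $S$-module
generated by $\Ch_2(G)$.  The bracket $\Lambda^2V\ra\Ch_2(G)$ kills the
image of $H_2(Y)$, by the five-term exact sequence of $G\ra V$.  Using the
Jacobi identity, we obtain the usual $S$-linear surjection \cite{PS04}
\[
\chi\colon W(Y)\ra\Ch_{\geq2}(G),
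\]
natural in $Y$.  For $Y=E\smallsetminus0$, with fundamental group $F$, it
is an isomorphism: by \eqref{prop:groups} with $K=0$, in each degree it
is a surjection between isomorphic finitely generated abelian groups.

For comparison with (2) of \eqref{main-thm}, we find the kernel of $\chi$
when $Y=X_\Gamma$.  We claim no novelty for the ranks below, which can
also be derived from the Lie algebra presentations in \cite{Bez94} and
\cite{BMPP17}.

\begin{prop}\label{prop:chen-conf}
Let $J\subseteq A_\Gamma$ be the ideal generated by the products
$u_iu_ju_l$ with $i,j,l$ distinct.  The kernel of $\chi$ on
$W_q(X_\Gamma)$ is $\Lambda^2L\otimes\Sym^qL\otimes J_{q+2}$, and
$\Ch_{q+2}(\pi_1X_\Gamma)$ is free abelian of rank $(q+1)c_2$.
\end{prop}
\begin{proof}
Write $G=\pi_1X_\Gamma$.  The maps
$\delta_{ij}\colon X_\Gamma\ra E\smallsetminus0$ give a composite
\begin{equation}\label{eq:composite}
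W_q(X_\Gamma)\xra{\chi}\Ch_{q+2}(G)\ra
\Ch_{q+2}(F)^{\oplus c_2}\cong\Lambda^2L\otimes\Sym^qL\otimes\Z^{c_2}.
\end{equation}
By naturality this composite is induced by the map $\ev$ of
\S\ref{subsec:low-degrees}.  So it is surjective for all $q$, and
bijective for $q=0$.

Fix an edge $ij$.  The Chen groups do not depend on the base point, so we
may take it to be a configuration of $n$ distinct points in which $z_i$
and $z_j$ lie in a small disc containing none of the others.  Let
$\beta$ be the loop in which $z_i$ goes once around $z_j$ inside this
disc.  It is null-homotopic in $E^n$, so lies in $G'$ by
\eqref{prop:homology}.  Its image under $\delta_{ij}$ generates
$\Ch_2(F)$, and its images under the maps attached to the other edges are
trivial.  Hence its class in $\Ch_2(G)$ is $\pm\chi(\tau(u_iu_j))$, in the
notation of \S\ref{subsec:relations}.

If $l\neq i,j$ and $h\in L$, then $h\otimes u_l$ is represented by a loop
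in which only $z_l$ moves, avoiding the disc and the remaining points.
This loop commutes with $\beta$, so $\chi$ kills
$(h\otimes u_l)\,\tau(u_iu_j)$.  As the edge, $l$ and $h$ vary, these
elements generate the submodule
$\bigoplus_q\Lambda^2L\otimes\Sym^qL\otimes J_{q+2}$.

It follows that $\Ch_{q+2}(G)$ is a quotient of
$\Lambda^2L\otimes\Sym^qL\otimes(A_\Gamma/J)_{q+2}$.  The latter is free
of rank $(q+1)c_2$, by \eqref{lemma:face-ring} applied to $\Gamma$ viewed
as a simplicial complex of dimension at most $1$.  By
\eqref{eq:composite}, $\Ch_{q+2}(G)$ surjects onto a free abelian group of
the same rank, so both surjections are isomorphisms.
\end{proof}

\subsection{Torus bundles over $E^m$}

Over $\Q$, every module $W(A)$ comes from an algebraic variety.

\begin{prop}\label{prop:varieties}
For every quadratic algebra $A$ over $\Q$ there is a smooth connected
quasi-projective complex variety $Y$ with $W(Y;\Q)\cong W(A)$.
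\end{prop}
\begin{proof}
Choose a lattice $U\cong\Z^m$ in $A_1$, and identify $H_1(E^m;\Q)$ with
$V=L\otimes A_1$.  A homomorphism $\alpha\colon U\ra\Z$ defines a
homomorphism $E^m\ra E$, along which we can pull back a line bundle of
degree $1$.  As in the proof of \eqref{prop:homology}, the Chern class of
this pullback is the functional
\[
H_2(E^m;\Q)=\Lambda^2V\ra\Lambda^2L\otimes\Sym^2A_1\ra\Q
\]
given by evaluating quadratic polynomials at $\alpha$.  These evaluations
span the dual of $\Sym^2A_1$.  Hence every functional on $\Lambda^2V$
which vanishes on $K_A$ has a nonzero multiple which is the Chern class
of an algebraic line bundle.

Choose line bundles $\mathcal{N}_1,\dots,\mathcal{N}_c$ whose Chern
classes form a basis of the annihilator of $K_A$.  Let $Y\ra E^m$ be the
associated principal $(\C^\times)^c$-bundle; it is smooth, connected and
quasi-projective.  The Serre spectral sequence gives an exact sequence
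\[
H_2(Y;\Q)\ra\Lambda^2V\ra\Q^c\ra H_1(Y;\Q)\ra V\ra0,
\]
in which the second map is, up to sign, evaluation of the Chern classes.
This map is surjective with kernel $K_A$.  Thus $H_1(Y;\Q)=V$, and the
image of $H_2(Y;\Q)$ is $K_A$.
\end{proof}

\begin{cor}\label{cor:universality}
For every projective scheme $Z$ over a field, $\PP^1\times Z$ is
isomorphic to the resonance scheme of some pair $(V,K)$.  If the field
is $\Q$, the pair can be taken to be that of a smooth quasi-projective
complex variety.
\end{cor}
\begin{proof}
Embed $Z$ in a projective space, where it is cut out by forms of some
degree $e$.  The ideal of the $e$th Veronese embedding of that space is
generated by quadrics, and $Z$ is a linear section of its image; compare
\cite{Mum70}.  So $Z\cong\Proj A$ for a quadratic algebra $A$.  Now apply
\eqref{prop:resonance} and \eqref{prop:varieties}.
\end{proof}

\section*{Appendix: Hilbert functions of quadratic algebras}

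Here we supply the algebra used in the proof of (4) of
\eqref{main-thm}.  We start from the following theorem of Koh
\cite{Koh98}, which is based on the construction of Mayr and Meyer
\cite{MM82}; see also \cite[\S1]{MP18}.

\begin{thm}[Koh]\label{thm:koh}
For every $r\geq1$ there is an ideal generated by forms of degree at most
$2$, in a polynomial ring over $\Q$ in $22r-1$ variables, which has a
minimal first syzygy of degree at least $2^{2^{r-1}}$.
\end{thm}

Large regularity need not be visible in the Hilbert function, because
Betti numbers can cancel.  It becomes visible after passing to a linear
section.

\begin{lemma}\label{lemma:section}
Let $A$ be a quotient of a standard graded polynomial ring over an
infinite field by a proper homogeneous ideal.  Then there are a quotient
$B$ of $A$ by linear forms, and an integer $d\geq\reg A$, such that
$h_B(d)\neq p_B(d)$.
\end{lemma}
\begin{proof}
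Put $\rho=\reg A$.  We use induction on the Krull dimension of $A$.  If
it is $0$, then $p_A=0$ and $A_\rho\neq0$, so we take $B=A$ and $d=\rho$.

Otherwise, choose a linear form $\ell$ lying in no associated prime of
$A$ except possibly the irrelevant ideal.  Its annihilator $N$ in $A$ has
finite length, and $\bar A=A/\ell A$ has smaller dimension than $A$.  For
such a form we have
\[
\reg A=\max(\reg N,\reg\bar A)
\]
by \cite[Prop.\ 20.20]{Eis95}.  If $\reg\bar A=\rho$, we apply the
induction hypothesis to $\bar A$.  If not, then $N_\rho\neq0$, and the
exact sequence
\[
0\ra N_\rho\ra A_\rho\xra{\ell}A_{\rho+1}\ra\bar A_{\rho+1}\ra0
\]
shows that $h_A(\rho)-h_A(\rho+1)+h_{\bar A}(\rho+1)\neq0$.  The same
sequence in large degrees shows that the polynomial
$p_A(t)-p_A(t+1)+p_{\bar A}(t+1)$ is zero.  Therefore one of $(A,\rho)$,
$(A,\rho+1)$ and $(\bar A,\rho+1)$ will serve as $(B,d)$.
\end{proof}

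\begin{prop}\label{prop:late}
For every $r\geq2$ there is a quadratic $\Q$-algebra $B$ with
$\dim B_1<22r$, such that $h_B(d)\neq p_B(d)$ for some
$d\geq2^{2^{r-1}}-2$.
\end{prop}
\begin{proof}
Let $A=P/I$, where $I\subset P$ is the ideal of \eqref{thm:koh}.  Then
$\Tor^P_2(A,\Q)$ is nonzero in some degree at least $2^{2^{r-1}}$, so
$\reg A\geq2^{2^{r-1}}-2$.  Every quotient of $A$ by linear forms is a
quadratic algebra on at most $22r-1$ generators, so the result follows
from \eqref{lemma:section}.
\end{proof}

\end{document}
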